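\documentclass[aps,pre,onecolumn,a4paper]{revtex4}
\usepackage{amsmath}
\usepackage{amssymb}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ee}{\mathsf{e}}
\newcommand{\hh}{\mathsf{h}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\cc}{\mathbf{c}}

\begin{document}

\title{Inertia restores Multiscaling and On-Off intermittency under high-pass filtered noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Multiscaling and on-off intermittency near a noisy bifurcation have been attributed to the zero-frequency component of the noise, so that a high-pass filter should remove them. This is correct for the first-order amplitude equation. We prove that it fails for the Duffing oscillator. We treat Gaussian parametric noise of any amplitude with any non-zero bounded rational spectrum, which may vanish to arbitrarily high order at zero frequency. The sign of the Lyapunov exponent $\Lambda$ determines the phase, and the critical system is null recurrent. At every point of the transition, each positive moment of the amplitude is asymptotic to a positive constant times $\Lambda$, and the rescaled logarithm of the amplitude becomes exponentially distributed. The controlling parameter is the diffusion constant of the log-amplitude. We show that it never vanishes, because inertia converts fast fluctuations into a fluctuating Kapitza force. A separate weak-noise estimate indicates that filtering narrows the intermittent window from second to fourth order in the noise amplitude.
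\end{abstract}

\keywords{noise, stochastic bifurcation, Lyapunov exponent, multiscaling, intermittency}

\maketitle

\section{Introduction}

An instability seldom develops at a fixed value of its control parameter. The driving fluctuates, and these fluctuations multiply the unstable mode. Close to onset, the mode then alternates between long quiet phases and short bursts \cite{onoff}. All its moments grow linearly with the distance $\epsilon$ to threshold \cite{graham}, in place of the normal scaling $\langle x^{2n}\rangle\sim\epsilon^n$.

Auma\^{\i}tre, Mallick and P\'etr\'elis \cite{AMP} organized these phenomena around two principles, with the random Duffing oscillator as their model system. The first is that the phase is fixed by the sign of the Lyapunov exponent $\Lambda$ (see also \cite{marcq}). The second is that intermittency and multiscaling are due to the value $S(0)$ of the noise spectrum at zero frequency, and disappear when the low frequencies are filtered out. They derived the second principle for the first-order equation
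\begin{equation}
\dot x=(\epsilon+\Delta\xi(t))\,x-x^3 , \label{first}
\end{equation}
and carried it over to the oscillator on the basis of simulations \cite{seb}. The normal scaling obtained perturbatively for the oscillator in \cite{luecke} was accordingly regarded as valid for noise without low frequencies, and Ref.~\cite{resum} expected the first-order picture to hold for systems of higher order. P\'etr\'elis and Alexakis \cite{alexakis} later found anomalous exponents in Eq.~(\ref{first}) with $S(0)=0$, for noises that are derivatives of suitable non-Gaussian processes. For the derivative of an Ornstein-Uhlenbeck process they found normal scaling.

The closest rigorous result is due to Baxendale \cite{bax94}. For white-noise equations with a fixed point, and under non-degeneracy assumptions, he proved that the stationary measure divided by $\Lambda$ converges at threshold to a $\sigma$-finite measure. His theorem does not cover filtered noise, for which the absorbing set is a non-compact subspace. Nor can non-degeneracy be taken for granted here: it fails for Eq.~(\ref{first}) precisely when $S(0)=0$.

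In this work we determine the critical behaviour of the oscillator for every Gaussian noise produced by a stable linear filter of finite order. The first principle holds for all of them. The second does not: \emph{no such filter restores normal scaling}. We build Lyapunov functions from eigenfunctions of the linearized problem, a method that goes back to \cite{baxstroock} and has been used near invariant subspaces in \cite{lorenz,bbps}. A general spectral theory for such eigenfunctions on non-compact spaces is given in \cite{bax25}. What is new here is the non-degeneracy for arbitrary filters, and the resulting threshold asymptotics with unbounded colored noise.

In section~\ref{sec:model} we define the model and state the theorem. In section~\ref{sec:phase} we identify the role of inertia and obtain the phase diagram. Section~\ref{sec:scaling} establishes the scaling laws. Section~\ref{sec:weak}, which is perturbative and is not used in the proofs, estimates the width of the intermittent regime. We conclude in section~\ref{sec:concl}.

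\section{The Duffing oscillator with filtered parametric noise}
\label{sec:model}

\subsection{The model}

We study
\begin{equation}
\ddot x+\gamma\dot x=(\mu+\Delta\xi(t))\,x-x^3 ,\qquad \gamma>0,\quad\Delta>0,\quad\mu\in\R , \label{duffing}
\end{equation}
and write $\lambda=(\mu,\gamma,\Delta)$. This covers the single-well and the double-well oscillators, and any non-zero mass can be scaled to one.

The noise is obtained from a standard Brownian motion $W$ through
\begin{equation}
Q\Big(\frac{d}{dt}\Big)y=\dot W,\qquad \xi=P\Big(\frac{d}{dt}\Big)y,\qquad S(\omega)=\Big|\frac{P(i\omega)}{Q(i\omega)}\Big|^2 . \label{filter}
\end{equation}
Here $P\neq0$ and $Q$ are real polynomials, $Q$ is monic with all its roots in the open left half-plane, and $m=\deg P\le d=\deg Q$. Every non-zero bounded rational spectrum has this form. Examples are white, Ornstein-Uhlenbeck and harmonic noise, and their images under a Butterworth high-pass filter of any order.

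The state $\eta=(y,\dot y,\dots,y^{(d-1)})\in\R^d$ of the filter satisfies
\[
d\eta=A\eta\,dt+\bb\,dW,\qquad \xi\,dt=\cc\cdot\eta\,dt+\delta\,dW .
\]
The matrix $A$ is stable, and the vectors $A^j\bb$ span $\R^d$. The numbers $\delta,\ \cc\cdot\bb,\ \cc\cdot A\bb,\dots$ are the coefficients of the expansion of $P/Q$ at infinity, so they are not all zero. For white noise $d=0$ and $\eta$ is absent.

Let $v=\dot x$ and $z=(x,v)=e^r(\cos\theta,\sin\theta)$. The pair $p=(\eta,z)$ is a Markov process on $M=\R^d\times(\R^2\setminus\{0\})$, with generator
\[
L=L_0-x^3\partial_v ,\qquad L_0=X_0+\tfrac12X_1^2 ,
\]
\[
X_0=A\eta\cdot\partial_\eta+v\partial_x+\big[(\mu+\Delta\,\cc\cdot\eta)x-\gamma v\big]\partial_v,\qquad X_1=\bb\cdot\partial_\eta+\Delta\delta\,x\partial_v .
\]
The It\^o and Stratonovich interpretations coincide. For the \emph{linearized} process, generated by $L_0$, we define
\begin{equation}
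\Lambda=\lim_{t\to\infty}\frac1t\,\E\log|z_t| ,\qquad \sigma^2=\lim_{t\to\infty}\frac1t\,{\rm Var}\,\log|z_t| . \label{defs}
\end{equation}

\subsection{The result}

\noindent{\bf Theorem.} {\it For every noise (\ref{filter}), the limits (\ref{defs}) exist, do not depend on the initial point and are continuous in $\lambda$. Moreover $\sigma^2>0$, and the nonlinear oscillator has the following properties.

\smallskip
\noindent{\rm (A)} If $\Lambda<0$, then $z_t\to0$ exponentially fast, almost surely, from every initial point. If $\Lambda>0$, there is a unique stationary distribution $\pi$ on $M$, and it is approached exponentially fast. If $\Lambda=0$, the process is null recurrent on $M$: it is recurrent, and its invariant measure $\nu$, unique up to a factor, has infinite mass.

\smallskip
\noindent{\rm (B)} Let $\Lambda(\lambda_c)=0$, and let $\lambda\to\lambda_c$ with $\Lambda>0$. Write $\langle\cdot\rangle$ for averages under $\pi$. For every $q>0$,
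\begin{equation}
\boxed{\ \ \frac{\langle|x|^q\rangle}{\Lambda}\longrightarrow C_q=\int|x|^q\,d\nu ,\qquad 0<C_q<\infty ,\ \ } \label{main}
\end{equation}
where $\nu$ is normalized by $\lim_{s\downarrow0}s\int|z|^sd\nu=2/\sigma^2(\lambda_c)$. The same holds with $v$ or $z$ in place of $x$.

\smallskip
\noindent{\rm (C)} In the same limit there are a constant $s_1>0$ and an exponent $a=(2\Lambda/\sigma^2)(1+O(\Lambda))$ such that, uniformly for $-a<s\le s_1$,
\begin{equation}
\boxed{\ \ \langle|z|^s\rangle=\frac{a}{a+s}\,\big[1+O(|s|+a)\big] .\ \ } \label{small}
\end{equation}
In particular $\langle|z|^{-a}\rangle=\infty$, and $a\log(1/|z|)$ converges in law to an exponential variable of mean one.}

\medskip
No assumption is made on $S(0)$. By (B), the flatness $\langle x^4\rangle/\langle x^2\rangle^2$ diverges like $1/\Lambda$, whereas normal scaling would keep it bounded. Part (C) expresses on-off intermittency: the typical amplitude is as small as $e^{-O(1/\Lambda)}$, although the moments are of order $\Lambda$. Whenever $\Lambda$ vanishes linearly with $\epsilon$, Eq.~(\ref{main}) gives $\langle x^{2n}\rangle\sim\epsilon$ for all $n\ge1$. Equation~(\ref{line}) below shows that every critical point lies on a path along which $\Lambda$ is exactly linear.

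\subsection{Elementary estimates}

The positive constants $c,C$ may change from line to line and are locally uniform in $\lambda$. In statements about the linearized process, $\gamma$ may be any real number. For functions on $M$, $f=o(F)$ means that $f/F\to0$ outside compact sets, that is, as $|\eta|\to\infty$, $|z|\to\infty$ or $z\to0$. We put $N=1+|\eta|^2$.

Let $\Sigma$ be the positive definite solution of $A^T\Sigma+\Sigma A=-1$, and let $w_\kappa=\exp(\kappa\,\eta\cdot\Sigma\eta)$. For real $k$ in a bounded set,
\[
\frac{L_0(|z|^kw_\kappa)}{|z|^kw_\kappa}=-\kappa|\eta|^2+2\kappa^2(\bb\cdot\Sigma\eta)^2+O(1+|\eta|) .
\]
Hence there is $\kappa_0>0$ such that, for $0<\kappa\le\kappa_0$,
\begin{equation}
L_0(|z|^kw_\kappa)\le\big(C_\kappa-\tfrac14\kappa|\eta|^2\big)|z|^kw_\kappa . \label{E1}
\end{equation}
We set $w=w_{\kappa_0}$ and $u=w^{1/2}$. Using (\ref{E1}) with the slowly increasing value $\kappa(t)=\frac12\kappa_0e^{c(t-1)}$, we find for the linearized process
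\begin{equation}
\E\big[|z_1|^ku(\eta_1)\big]\le C|z_0|^ku(\eta_0)^\vartheta ,\qquad \vartheta=e^{-c}<1 . \label{E2}
\end{equation}
For the nonlinear process and $|s|\le1$, Eq.~(\ref{E1}) provides a ball $B\subset\R^d$ such that
\begin{equation}
L(|z|^sw)\le-cN|z|^sw+C|z|^s{\bf 1}_B(\eta)+C|z|^{s+2}w . \label{E3}
\end{equation}

Large amplitudes are controlled by the modified energy $H=\frac12(v+\frac{\gamma}{2}x)^2+\frac18\gamma^2x^2+\frac14x^4$. It satisfies $|X_1H|^2\le Cx^2H$ and
\[
LH=-\tfrac{\gamma}{2}(v^2+x^4)+(\mu+\Delta\,\cc\cdot\eta)\,x\,(v+\tfrac{\gamma}{2}x)+\tfrac12\Delta^2\delta^2x^2\le-cH+CNx^2 .
\]
Therefore
\[
\frac{L(H^nw)}{H^nw}\le C-cn-c|\eta|^2+C_nN\Big(\frac{x^2}{H}+\frac{|x|}{\sqrt H}\Big).
\]
The ratio $x^2/H$ is bounded, and tends to zero as $H\to\infty$. So there is $n_0\ge2$ such that, for $n\ge n_0$ and $|s|\le1$,
\begin{equation}
L(H^nw)\le-cNH^nw+CN|z|^sw , \label{E4}
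\end{equation}
with constants depending on $n$. Together with (\ref{E1}), the case $s=0$ gives $L((C'+H^n)w)\le Cw$ for large $C'$, which excludes explosion. The origin is never reached, because $z$ solves a linear equation in which $x^2$ is a locally bounded coefficient.

\subsection{Classical results used in the proofs}

\noindent(H) \emph{Hypoellipticity} \cite{hormander}. Suppose that $X_1$ and its iterated brackets with $X_1$ and the drift span the tangent space at each point. Then distributional solutions of the backward and forward Kolmogorov equations are smooth. Their $C^k$ norms on a compact set are bounded by a constant times their $L^1$ norm on a neighbourhood of it. The constant depends only on the sets, on bounds for finitely many derivatives of the coefficients, and on a lower bound for a determinant of brackets. It is thus locally uniform in $\lambda$.

\smallskip
\noindent(S) \emph{Support theorem} \cite{support}. An open set that can be reached at time $t$ by replacing $\dot W$ with a smooth control has positive probability at time $t$.

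\smallskip
\noindent(M) \emph{Ergodic theory} \cite{meyn,getoor}. Consider an irreducible aperiodic Markov process whose compact sets are small, meaning that they satisfy a Doeblin minorization. Suppose that $LU\le-cU+C$ for a positive function $U$ with compact sublevel sets. Then there is a unique stationary distribution, it integrates $U$, and the semigroup $\mathcal P_t$ converges to it exponentially fast in the operator norm associated with $\sup|f|/U$. Suppose instead that some compact set is reached almost surely from every point. Then the process is Harris recurrent and has a $\sigma$-finite invariant measure $\nu$, and every $\sigma$-finite measure $\nu'$ with $\nu'\mathcal P_t\le\nu'$ is a multiple of $\nu$.

\section{Stochastic bifurcation for an arbitrary filter}
\label{sec:phase}

\subsection{The role of inertia}

If $S(0)=0$, then $P(0)=0$ and $\xi=\dot Y$, where $Y$ is a linear function of $\eta$. In the linearization of Eq.~(\ref{first}), $\log|x|-\Delta Y$ then evolves deterministically, so that $\sigma^2=0$. This hidden conservation law is what permits normal scaling. We now show that inertia destroys it.

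\medskip
\noindent{\bf Lemma 1.} {\it The linearized and the nonlinear processes satisfy the bracket condition of (H) everywhere on $M$. For $t>0$, their transition probabilities have densities that are jointly continuous in $\lambda$ and in both endpoints. They give positive mass to every non-empty open subset of $M$.}

\medskip
\noindent{\it Proof.} Let $X=X_0-\iota x^3\partial_v$ be the drift, with $\iota=0$ or $1$.

\emph{Brackets.} Put $\ee=x\partial_v$ and $\hh=x\partial_x-v\partial_v$. For constants $\beta\in\R^d$ and $k\in\R$, direct computation gives
\begin{align}
[\beta\cdot\partial_\eta+k\ee,\,X]&=A\beta\cdot\partial_\eta+\Delta(\cc\cdot\beta)\,\ee+k(\hh-\gamma\ee),\qquad [\ee,\hh]=-2\ee, \label{br1}\\
[\hh,X]&=-2v\partial_x+\big[2(\mu+\Delta\,\cc\cdot\eta)x-4\iota x^3\big]\partial_v . \label{br2}
\end{align}
Define $Y_0=X_1$ and $Y_{j+1}=[Y_j,X]$. The numbers $\delta,\cc\cdot\bb,\cc\cdot A\bb,\dots$ are not all zero. At the first non-zero one, Eq.~(\ref{br1}) gives $Y_j=A^j\bb\cdot\partial_\eta+k\ee$ with $k\ne0$. Applying (\ref{br1}) once more, we obtain
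\begin{equation}
[Y_j,Y_{j+1}]=-2k^2\,x\partial_v . \label{kapitza}
\end{equation}
This field changes the stiffness of the oscillator \emph{without moving the filter}. It has no counterpart for Eq.~(\ref{first}), where all linear fields in $x$ commute.

The brackets therefore contain $\ee$, then $\hh=[\ee,X]+\gamma\ee$, and then $[\hh,X]$. The fields $\ee,\hh$ span the $z$-plane when $x\ne0$. When $x=0$ we have $v\ne0$, and $\hh,[\hh,X]$ span it. Finally the $\eta$-component of $Y_i$ is $A^i\bb$ for every $i$, and these vectors span $\R^d$.

\emph{Densities.} By (H), the transition probabilities have smooth densities. These are locally equicontinuous in the final point, uniformly in $\lambda$ and in the initial point, since their mass is one. The transition probabilities are also weakly continuous in $\lambda$ and in the initial point. Joint continuity follows from the Arzel\`a-Ascoli theorem.

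\emph{Control.} Fix $T>0$, an initial point and a target. Choosing a smooth control amounts to choosing a smooth function $y$ in Eq.~(\ref{filter}). Take $y_0$ with the required values of $\eta$ at times $0$ and $T$, and let $\xi_0=P(d/dt)y_0$.

We now use Kapitza's mechanism \cite{landau}. Add to $y_0$ the function $\Omega^{1-m}\rho(t)\sin\Omega t$, with $\rho$ smooth and compactly supported in $(0,T)$. The endpoints of $\eta$ are unchanged. The forcing becomes $\Delta\xi_0+\dot Y_\Omega$, where
\[
Y_\Omega(t)=\Delta P_m\,\rho(t)\sin\big(\Omega t+(m-1)\tfrac\pi2\big)+O(1/\Omega),\qquad Y_\Omega(0)=0,
\]
and $P_m$ is the leading coefficient of $P$. In the variable $\tilde v=v-Y_\Omega x$ the equations read
\[
\dot x=\tilde v+Y_\Omega x,\qquad \dot{\tilde v}=(\mu+\Delta\xi_0-Y_\Omega^2)x-\gamma\tilde v-\iota x^3-Y_\Omega(\tilde v+\gamma x).
\]
As $\Omega\to\infty$, $Y_\Omega$ stays bounded and tends weakly to $0$, while $Y_\Omega^2$ tends weakly to $\frac12(\Delta P_m\rho)^2$. The solution thus converges uniformly to that of the oscillator driven by $\xi_0$ with the additional restoring force $-\frac12(\Delta P_m\rho)^2x$. By concentrating $\rho^2$, we can approximate any finite sequence of kicks $v\mapsto v-kx$ with $k\ge0$.

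Two kicks separated by a short time $\tau$ take $(x_0,v_0)$ with $x_0>0$ arbitrarily close to any $(x_1,v_1)$ with $x_1<0$. The first kick lowers the velocity to $(x_1-x_0)/\tau$. After time $\tau$ the position is $x_1+O(\tau)<0$, and the velocity is still large and negative. The second kick raises it to $v_1$. The same holds with the signs exchanged. At most two such manoeuvres therefore connect, approximately and in arbitrarily short time, any two points with $x\ne0$.

Consider the two solutions driven by $\xi_0$ alone that start at the initial point and end at the target, respectively. Both exist on $[0,T]$, and the zeros of $x$ along them are isolated. We switch from the first to the second at an interior time when both have $x\neq0$. The endpoint is then as close to the target as we wish, and (S) concludes the proof. $\Box$

\medskip
The density at time $1$ is bounded below on some product $O\times O'$ of open sets. Moreover $O$ is reached from any compact set with probability bounded below. Hence compact sets are small, the processes are irreducible and aperiodic, and (M) is applicable. The same is true for the angular process $(\eta,\theta)$ of the linearized system.

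\subsection{Fluctuations of the linear growth rate}

\noindent{\bf Lemma 2.} {\it Locally uniformly in $\lambda$, there is $s_0\in(0,1]$ with the following properties. For complex $|s|\le s_0$ there are a number $g(s)$ and a smooth function $V_s=|z|^s\varphi_s(\eta,\theta)$, both analytic in $s$, with $V_0=1$ and
\begin{equation}
L_0V_s=g(s)V_s,\qquad |V_s|+|z|\,|\nabla_zV_s|\le C|z|^{{\rm Re}\,s}u . \label{eigen}
\end{equation}
For real $s$, $g(s)$ is real and $V_s\ge0$. The function $g$ is continuous in $\lambda$, and
\begin{equation}
g(s)=\Lambda s+\tfrac12\sigma^2s^2+O(s^3),\qquad\sigma^2>0 . \label{gexp}
\end{equation}}

\noindent{\it Proof.} \emph{The eigenfunction.} Let $\mathcal B$ be the space of measurable functions $f(\eta,\theta)$ with finite norm $\sup|f|/u$. For the linearized process started with $|z_0|=1$, define
\[
\mathcal T^s_tf=\E\big[|z_t|^sf(\eta_t,\theta_t)\big] .
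\]
By (\ref{E1}) this is a semigroup of bounded operators on $\mathcal B$, analytic in $s$.

The operator $\mathcal T_1^s$ is norm-continuous in $\lambda$. Indeed, for large $\eta$, Eq.~(\ref{E2}) makes $|\mathcal T_1^sf|/u$ small, uniformly over the unit ball of $\mathcal B$. For $\eta$ in a compact set, the law of $(\eta_1,z_1)$ is continuous in total variation by Lemma 1, and $|z_1|^su(\eta_1)$ is bounded in $L^2$ by (\ref{E1}).

By (M) and (\ref{E1}), the angular process has a stationary law $\varpi$, which integrates $w=u^2$, and $\mathcal T_1^0$ has the simple eigenvalue $1$ with a spectral gap. Perturbation theory \cite{kato} gives, for small $|s|$, a simple leading eigenvalue $e^{g(s)}$ and a spectral projector $\Pi_s$. Both are analytic in $s$ and continuous in $\lambda$. Put $\varphi_s=\Pi_s1$. Since $\mathcal T^s_t$ commutes with $\mathcal T_1^s$, we have
\begin{equation}
\mathcal T_t^s\varphi_s=e^{tg(s)}\varphi_s ,\qquad \mathcal T_t^s1=e^{tg(s)}\big[\varphi_s+O(e^{-ct})\big]\quad\hbox{in }\mathcal B . \label{asym}
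\end{equation}
The second relation shows that $\varphi_s\ge0$ for real $s$. Taking its logarithm and differentiating at $s=0$, by Cauchy's formula, we see that the limits (\ref{defs}) exist and equal $g'(0)$ and $g''(0)$. The first relation shows that $e^{tg(s)}V_s$ solves the backward equation. By (H), $V_s$ is smooth and $L_0V_s=g(s)V_s$. By (H) and homogeneity in $z$, the gradient bound holds for $\eta$ in any fixed ball.

\emph{The gradient at large $\eta$.} Reduce $s_0$ so that $|g|\le1$. By (\ref{E1}) there is a ball such that, for all $|k|\le4$, $e^{2t}|z_t|^ku(\eta_t)$ is a supermartingale up to the time $\tau$ at which $\eta$ enters that ball. This bound allows us to stop the martingale $e^{-tg}V_s(p_t)$ at $\tau$:
\[
V_s(\eta,z)=\E\big[e^{-\tau g}\,V_s(\eta_\tau,\Phi_\tau z)\big] ,
\]
where $\Phi_t$ is the fundamental matrix of the linear oscillator. The time $\tau$ does not depend on $z$. For $|z|=1$, the gradient of the integrand is bounded by
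\[
Ce^{\tau}\|\Phi_\tau\|\,|\Phi_\tau z|^{{\rm Re}\,s-1}\le Ce^\tau\big(\|\Phi_\tau\|^2+|\Phi_\tau z|^{2{\rm Re}\,s-2}\big).
\]
The supermartingales with $k=2$ and $k=2\,{\rm Re}\,s-2$ show that this has expectation at most $Cu(\eta)$. Integrating along segments in $z$ gives the Lipschitz bound in (\ref{eigen}).

\emph{Positivity of $\sigma^2$.} Define
\[
R=\partial_sV_s\big|_{s=0}=r+\psi(\eta,\theta),\qquad|\psi|\le Cu .
\]
Differentiating (\ref{asym}) shows that $R(p_t)-\Lambda t$ is a martingale. Start $(\eta,\theta)$ from $\varpi$. The increments of this martingale are then stationary and orthogonal. Also $\psi\in L^2(\varpi)$, and (\ref{asym}) averaged over $\varpi$ gives ${\rm Var}(r_t-r_0)/t\to g''(0)$. Consequently
\[
\sigma^2=\E\big[(R(p_1)-R(p_0)-\Lambda)^2\big].
\]
Given $p_0$, the set $\{p:R(p)=R(p_0)+\Lambda\}$ is a graph over $(\eta,\theta)$, so it has zero volume. By Lemma 1, $p_1$ avoids it almost surely. Hence $\sigma^2>0$. $\Box$

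\medskip
We note that $L_0R=\Lambda$. Define $J_s=s^{-1}x^3\partial_vV_s$, which is analytic in $s$, with $J_0=x^3\partial_vR$. Then
\begin{equation}
LV_s=g(s)V_s-sJ_s,\qquad LR=\Lambda-J_0 . \label{LV}
\end{equation}
Equation~(\ref{eigen}) and Cauchy's formula give
\begin{equation}
|J_s|+|\partial_sJ_s|\le C(|z|+|z|^3)\,u\qquad\hbox{for }|s|\le s_0/2 . \label{Jbound}
\end{equation}

Lemma 2 also shows that every filter has a transition. The substitution $x\to e^{-\gamma t/2}x$ yields
\begin{equation}
\Lambda(\mu,\gamma,\Delta)=\Lambda(\mu+\gamma^2/4,\,0,\,\Delta)-\gamma/2 . \label{line}
\end{equation}
For $\gamma=0$ we have $\det\Phi_t=1$, so the average of $|\Phi_tz|^{-2}$ over the unit circle is $1$. By Jensen's inequality and (\ref{asym}), $g(s)\le0$ for small $s<0$. In view of (\ref{gexp}), this forces $\Lambda>0$. Thus, at fixed $\Delta$ and $\mu+\gamma^2/4$, there is exactly one critical damping $\gamma_c>0$, and $\Lambda=(\gamma_c-\gamma)/2$.

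\subsection{The phase diagram}

A single family of Lyapunov functions serves in all the phases. We reduce $s_0$ so that $\varphi_s\ge1/2$ for $\eta\in B$ and real $|s|\le s_0$.

\medskip
\noindent{\bf Lemma 3.} {\it Let $s$ be real, with $|s|\le s_0$ and $g(s)\ne0$, and let $n\ge n_0$. Put $F=N(|z|^s+H^n)w$. There are $\alpha,\beta>0$ and a compact set $K\subset M$ such that
\begin{equation}
U=|z|^sw+\alpha H^nw-\beta\,{\rm sgn}(g(s))\,V_s\qquad\hbox{satisfies}\qquad LU\le-cF+C{\bf 1}_K . \label{drift}
\end{equation}
If $g(s)<0$, then $U$ is bounded above and below by positive multiples of $(|z|^s+H^n)w$. If $s>0$, then $U\ge c(|z|^s+H^n)w-C$. For fixed $s$ and $n$, all the choices are locally uniform in $\lambda$.}

\medskip
\noindent{\it Proof.} Choose $\alpha$ so small that the positive term of (\ref{E4}) is absorbed by half of the negative term of (\ref{E3}). By Lemma 2,
\[
L\big(-{\rm sgn}(g)V_s\big)\le-\tfrac12|g|\,|z|^s{\bf 1}_B+C|z|^{s+2}w .
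\]
For large $\beta$ this absorbs the middle term of (\ref{E3}). We are left with $LU\le-2cF+C|z|^{s+2}w$. Since $|z|^{s+2}w=o(F)$, Eq.~(\ref{drift}) follows. The bounds on $U$ follow from $0\le V_s\le C|z|^sw^{1/2}$ and $H\ge c|z|^2$. $\Box$

\medskip
\emph{The absorbing phase.} If $\Lambda<0$, choose $s>0$ with $g(s)<0$. Then $e^{ct}U(p_t)$ is a positive supermartingale until $K$ is hit. The function $U$ is bounded below on $K$, and tends to $0$ as $z\to0$ with $\eta$ bounded. So there is an open set from which $K$ is never hit with probability at least $1/2$. By Lemma 1, this set is reached from $K$ at time $1$ with probability bounded below. By the strong Markov property, the trajectory almost surely avoids $K$ after some finite time. Supermartingale convergence, applied from each integer time, then shows that $e^{ct}|z_t|^s$ stays bounded.

\smallskip
\emph{The active phase.} If $\Lambda>0$, choose $s<0$ with $g(s)<0$, and write $\mathcal W$ for the corresponding function $U$. Its sublevel sets are compact and $L\mathcal W\le-c\mathcal W+C$. So (M) gives the unique stationary distribution $\pi$, exponential convergence, and $\langle\mathcal W\rangle<\infty$. We shall use two consequences, valid for smooth functions $Y$ and for any such $\mathcal W$.

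\smallskip
\noindent(D1) If $0\le Y\le C\mathcal W$ and $LY\le-f_1+f_2$ with $f_1,f_2\ge0$, then $\langle f_1\rangle\le\langle f_2\rangle$.

\noindent(D2) If $Y=o(\mathcal W)$, and $LY$ is integrable or bounded below, then $\langle LY\rangle=0$.

\smallskip
To prove them, start from $\pi$ and apply It\^o's formula up to the time $1\wedge T_k$, where $T_k$ is the first time at which $\mathcal W\ge k$. Letting $k\to\infty$, (D1) follows from Fatou's lemma. For (D2), note that $\E\,\mathcal W(p_{1\wedge T_k})\le\langle\mathcal W\rangle+C$. Hence $\E[|Y(p_{T_k})|;T_k\le1]\to0$, and we may pass to the limit.

\smallskip
\emph{The critical surface.} Let $\Lambda(\lambda_c)=0$. Because $\sigma^2>0$, we have $g(s)>0$ at $\lambda_c$ for every small $s>0$. Fix such an $s$, and $n\ge n_0$. Lemma 3 then holds uniformly for $\lambda$ near $\lambda_c$. By (\ref{Jbound}), $|J_0|\le CF$. After multiplying $U$ by a constant and adding a constant, we may therefore assume that
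\begin{equation}
U\ge(|z|^s+H^n)w,\qquad LU\le-F-|J_0|+C{\bf 1}_K . \label{Ucrit}
\end{equation}
By (\ref{LV}), outside $K$ we have
\begin{equation}
L(U-R)\le-F-\Lambda ,\qquad L(-U-R)\ge F-\Lambda . \label{two}
\end{equation}

Take $\lambda=\lambda_c$, and let $\tau$ be the hitting time of $K$ from a point $p$. We show that $\tau<\infty$ almost surely. Put $r_-=\max(-r,0)$. Then $U-R\ge r_--Cu$. The variable $\sup_{t'\le t}u(\eta_{t'})$ is integrable, by the maximal inequality and the bound $L(u^2)\le Cu^2$. The first inequality in (\ref{two}) thus makes $(U-R)(p_{t\wedge\tau})$ a true supermartingale. Moreover $\E\,u(\eta_{t\wedge\tau})\le\sup_Ku+\E\,u(\eta_t)$ is bounded in $t$. It follows that
\[
\sup_t\E\big[r_-(t);\tau=\infty\big]<\infty .
\]
On the other hand, (\ref{Ucrit}) gives $\E\int_0^\tau|z_t|^sdt\le U(p)$. Along some sequence of times, $r_-$ therefore tends to infinity in probability on $\{\tau=\infty\}$. Hence this event has probability zero.

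By (M), the critical process is Harris recurrent, with an invariant measure $\nu$ that is unique up to a factor. To complete (A) it remains to show that $\nu$ is infinite, which we do in section~\ref{sec:limit}.

\section{Scaling behaviour at the threshold}
\label{sec:scaling}

Throughout this section $\lambda$ is close to $\lambda_c$ and $\Lambda>0$.

\subsection{All moments are at most linear}

We claim that, for each small $s>0$ and each $n\ge n_0$,
\begin{equation}
\langle F\rangle=\big\langle N(|z|^s+H^n)w\big\rangle\le C_{s,n}\,\Lambda \label{upper}
\end{equation}
in a neighbourhood of $\lambda_c$, which may depend on $s$ and $n$. This is the step that excludes normal scaling.

Let $U$ be as in (\ref{Ucrit}), and put $Z=-U-R$. Choose a level $\ell$ that exceeds $\sup_KZ$ for all $\lambda$ near $\lambda_c$. Let $f$ be a smooth convex function with $f=0$ on $(-\infty,\ell]$ and $f'=1$ on $[\ell+1,\infty)$. The function $f(Z)$ vanishes near $K$. By convexity and the second inequality in (\ref{two}),
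\[
Lf(Z)\ge f'(Z)\,LZ\ge f'(Z)F-\Lambda\qquad\hbox{on }M .
\]
Since $0\le f(Z)\le|R|+|\ell|=o(\mathcal W)$, property (D2) applies and gives
\[
\langle f'(Z)F\rangle\le\Lambda .
\]

On the set $O=\{|\eta|<1,\ \rho/2<|z|<\rho\}$ we have $Z\ge\log(1/\rho)-C$. Fix $\rho$ so small that this exceeds $\ell+1$. Then $f'(Z)=1$ on $O$, so $\pi(O)\le C\Lambda$. By Lemma 1, $O$ is reached from $K$ at time $1$ with probability at least $c$, uniformly in $\lambda$. Stationarity gives $\pi(K)\le\pi(O)/c\le C\Lambda$. Finally (D1) and (\ref{Ucrit}) give $\langle F\rangle\le C\pi(K)$, which proves (\ref{upper}).

\subsection{The distribution of the quiet phases}

Put $G(s)=g(s)/s$. By (\ref{gexp}), $G(0)=\Lambda$ and $G'(s)=\frac12\sigma^2+O(|s|)$. So there is $s_1\le s_0/2$ such that, for $\lambda$ near $\lambda_c$, $G$ is increasing on $[-s_1,s_1]$ and has a single zero $-a$ there. This zero satisfies
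\begin{equation}
a=\frac{2\Lambda}{\sigma^2}\big(1+O(\Lambda)\big),\qquad G(s)=\tfrac12\sigma^2(s+a)\big[1+O(|s|+a)\big] . \label{root}
\end{equation}

Let $-a<s\le s_1$. Since $g<0$ on $(-a,0)$, we can build $\mathcal W$ with an exponent between $-a$ and $\min(s,0)$. Then $V_s$ and $R$ are $o(\mathcal W)$, and $J_s$ is integrable. Applying (D2) to (\ref{LV}), we obtain the exact sum rules
\begin{equation}
G(s)\,\langle V_s\rangle=\langle J_s\rangle ,\qquad \Lambda=\langle J_0\rangle . \label{sum}
\end{equation}
The second one is the analogue, for the oscillator, of the identity $\epsilon=\langle x^2\rangle$ satisfied by Eq.~(\ref{first}).

A single instance of (\ref{upper}) gives $\langle(|z|+|z|^3)w\rangle\le C\Lambda$. With (\ref{Jbound}), this shows that $\langle J_s\rangle=\Lambda(1+O(|s|))$. Hence, by (\ref{root}) and (\ref{sum}),
\begin{equation}
\langle V_s\rangle=\frac{a}{a+s}\big[1+O(|s|+a)\big] . \label{Vs}
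\end{equation}
After reducing $s_1$, this implies in particular that $\Lambda\le C\langle V_s\rangle$.

It remains to replace $V_s$ by $|z|^s$. Analyticity of $\varphi_s$ in $\mathcal B$ gives $|V_s-|z|^s|\le C|s|\,|z|^sw$. By (\ref{E3}), (D1) and (\ref{upper}), we have $\langle|z|^sw\rangle\le C\langle|z|^s\rangle+C\Lambda$. Thus
\[
\big|\langle V_s\rangle-\langle|z|^s\rangle\big|\le C|s|\,\big(\langle|z|^s\rangle+\langle V_s\rangle\big).
\]
Reducing $s_1$ again, we deduce (\ref{small}) from (\ref{Vs}).

Letting $s\downarrow-a$ shows that $\langle|z|^{-a}\rangle=\infty$. Taking $s=ta$ with fixed $t>-1$ gives $\langle e^{-ta\log(1/|z|)}\rangle\to1/(1+t)$. This is the Laplace transform of the exponential law, and (C) is proved.

\subsection{The amplitudes of the moments}
\label{sec:limit}

By (\ref{upper}), the measures $\pi/\Lambda$ are bounded on compact subsets of $M$. Let $\nu'$ be a vague limit along a sequence $\lambda\to\lambda_c$. For any $q>0$ we can choose $s<q<2n$, so that $|z|^q=o(F)$. Then (\ref{upper}) gives uniform integrability. Along the sequence, therefore,
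\[
\frac{\langle f\rangle}{\Lambda}\to\int f\,d\nu'<\infty\qquad\hbox{for every continuous $f$ with }|f|\le C|z|^q .
\]

Let $f\ge0$ be continuous with compact support. By Lemma 1, $\mathcal P^\lambda_tf\to\mathcal P_t^{\lambda_c}f$ locally uniformly. Since $\langle\mathcal P_t^\lambda f\rangle=\langle f\rangle$, restriction to compact sets and passage to the limit give $\nu'\mathcal P_t^{\lambda_c}\le\nu'$. By (M), $\nu'$ is a multiple of $\nu$.

Now divide (\ref{small}) by $\Lambda$ and let $\lambda\to\lambda_c$ at fixed $s>0$:
\[
\int|z|^sd\nu'=\frac{2}{\sigma^2(\lambda_c)\,s}\,\big[1+O(s)\big] .
\]
This shows that $\nu'\ne0$ and determines the multiple, so the limit does not depend on the sequence. Being invariant, $\nu'$ has a density by Lemma 1. The integrals of $|x|^q$ and $|v|^q$ are therefore positive, and (B) is proved.

The same formula diverges as $s\downarrow0$, while $\int|z|\,d\nu'$ is finite. Hence $\nu$ has infinite mass. By (\ref{line}), every critical point is a limit of points with $\Lambda>0$. This completes the proof of (A), and of the theorem. $\Box$

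\section{Remarks on the weak-noise limit}
\label{sec:weak}

The theorem does not say how wide the intermittent regime is. We estimate this width by a formal expansion, whose error terms we do not control.

Take $\Delta\to0$ with $\gamma$ fixed and $\mu=O(\Delta^2)$. For the linearized oscillator, $\chi=\dot x/x$ obeys $\dot\chi+\gamma\chi+\chi^2=\mu+\Delta\xi$. Neglecting the rare sign changes of $x$, we find
\begin{equation}
\gamma\log\frac{x_t}{x_0}=\mu t+\Delta\int_0^t\xi\,dt'-\int_0^t\chi^2dt'-(\chi_t-\chi_0) . \label{riccati}
\end{equation}
At lowest order $\chi$ is Gaussian, with spectrum $\Delta^2S(\omega)/(\gamma^2+\omega^2)$. The mean of (\ref{riccati}) gives the known threshold shift \cite{luecke}:
\[
\Lambda\simeq\frac{\mu-\mu_c}{\gamma},\qquad\mu_c\simeq\Delta^2\int\frac{d\omega}{2\pi}\,\frac{S(\omega)}{\gamma^2+\omega^2}.
\]

If $S(0)>0$, the variance of (\ref{riccati}) is dominated by $\int\xi$, and $\sigma^2\simeq\Delta^2S(0)/\gamma^2$. The condition $a\lesssim1$ then has the form of the intermittency criterion of \cite{AMP,seb}. If $S(0)=0$, the variance of $\int\xi$ stays bounded, but that of $\int\chi^2$ does not. Wick's theorem gives
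\begin{equation}
\sigma^2\simeq\frac{\Delta^4}{\pi\gamma^2}\int_{-\infty}^{+\infty}\frac{S(\omega)^2}{(\gamma^2+\omega^2)^2}\,d\omega . \label{fourth}
\end{equation}
The term whose mean shifts the threshold thus also fluctuates. Beats between neighbouring frequencies regenerate the zero-frequency power that the filter has removed.

For the first-order high-pass filter, $S=\omega^2/(\omega^2+\omega_c^2)$, these formulas become
\[
\mu_c\simeq\frac{\Delta^2}{2(\gamma+\omega_c)},\qquad\sigma^2\simeq\frac{\Delta^4}{2\gamma^2(\gamma+\omega_c)^3}.
\]
The intermittent regime $a\lesssim1$ then corresponds to
\[
0<\mu-\mu_c\lesssim\frac{\Delta^4}{4\gamma(\gamma+\omega_c)^3}.
\]
Such a narrow window is consistent with the simulations of \cite{AMP,seb}, in which intermittency disappears when $S(0)$ is lowered at a fixed distance from threshold.

For a weakly damped single-well oscillator of frequency $\omega_0$, the classical weak-noise expansion of $g$ \cite{arnold} gives $\sigma^2\simeq\Delta^2S(2\omega_0)/(8\omega_0^2)$. There too, $S(0)$ is not the relevant quantity.

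\section{Conclusion}
\label{sec:concl}

The Duffing oscillator has the same critical behaviour for all Gaussian parametric noises with a bounded rational spectrum. The transition occurs at $\Lambda=0$, all positive moments are linear in $\Lambda$, and the quiet phases follow a universal law with parameter $2\Lambda/\sigma^2$. The normal scaling of Eq.~(\ref{first}) under filtered noise is due to a degeneracy, which any non-zero mass removes. The limits of vanishing mass and of vanishing distance to threshold therefore lead to different exponents.

Two questions are left open. The estimate (\ref{fourth}) has not been proved. Also, our proof requires a filter of finite order, so it does not cover a spectrum that vanishes on a whole interval. Since (\ref{fourth}) remains positive in that case, we expect multiscaling to survive even a sharp cut-off.

\begin{thebibliography}{99}

\bibitem{onoff} H. Fujisaka and T. Yamada, Prog. Theor. Phys. {\bf 74}, 918 (1985); N. Platt, E. A. Spiegel and C. Tresser, Phys. Rev. Lett. {\bf 70}, 279 (1993).

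\bibitem{graham} R. Graham and A. Schenzle, Phys. Rev. A {\bf 26}, 1676 (1982).

\bibitem{AMP} S. Auma\^{\i}tre, K. Mallick and F. P\'etr\'elis, {\it Noise-induced bifurcations, Multiscaling and On-Off intermittency}, arXiv:0710.4066.

\bibitem{marcq} K. Mallick and P. Marcq, Eur. Phys. J. B {\bf 36}, 119 (2003); {\bf 38}, 99 (2004).

\bibitem{seb} S. Auma\^{\i}tre, F. P\'etr\'elis and K. Mallick, Phys. Rev. Lett. {\bf 95}, 064101 (2005); S. Auma\^{\i}tre, K. Mallick and F. P\'etr\'elis, J. Stat. Phys. {\bf 123}, 909 (2006).

\bibitem{luecke} M. L\"ucke and F. Schank, Phys. Rev. Lett. {\bf 54}, 1465 (1985).

\bibitem{resum} S. Auma\^{\i}tre, K. Mallick and F. P\'etr\'elis, {\it Stochastic bifurcations: a perturbative study}, arXiv:0807.4425.

\bibitem{alexakis} F. P\'etr\'elis and A. Alexakis, {\it Anomalous exponents at the onset of an instability}, arXiv:1112.0999; A. Alexakis and F. P\'etr\'elis, {\it Critical exponents in zero dimensions}, arXiv:1207.4355.

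\bibitem{bax94} P. H. Baxendale, {\it A stochastic Hopf bifurcation}, Probab. Theory Relat. Fields {\bf 99}, 581 (1994).

\bibitem{baxstroock} P. H. Baxendale and D. W. Stroock, Probab. Theory Relat. Fields {\bf 80}, 169 (1988).

\bibitem{lorenz} M. Coti Zelati and M. Hairer, {\it A noise-induced transition in the Lorenz system}, Commun. Math. Phys. {\bf 383}, 2243 (2021).

\bibitem{bbps} J. Bedrossian, A. Blumenthal and S. Punshon-Smith, {\it Non-uniqueness of stationary measures for stochastic systems with almost surely invariant manifolds}, arXiv:2505.22903.

\bibitem{bax25} P. H. Baxendale, {\it Moment stability and large deviations for random dynamical systems on non-compact manifolds}, arXiv:2507.16092.

\bibitem{hormander} L. H\"ormander, Acta Math. {\bf 119}, 147 (1967); J. J. Kohn, Proc. Sympos. Pure Math. {\bf 23}, 61 (1973).

\bibitem{support} D. W. Stroock and S. R. S. Varadhan, in {\it Proc. Sixth Berkeley Symp. Math. Statist. Probab.}, Vol. III, p. 333 (1972).

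\bibitem{meyn} S. P. Meyn and R. L. Tweedie, Adv. Appl. Probab. {\bf 25}, 487 and 518 (1993); D. Down, S. P. Meyn and R. L. Tweedie, Ann. Probab. {\bf 23}, 1671 (1995).

\bibitem{getoor} R. K. Getoor, {\it Transience and recurrence of Markov processes}, S\'eminaire de Probabilit\'es XIV, p. 397 (1980).

\bibitem{landau} L. D. Landau and E. M. Lifshitz, {\it Mechanics}, \S30 (Pergamon, Oxford).

\bibitem{kato} T. Kato, {\it Perturbation Theory for Linear Operators} (Springer, Berlin, 1966).

\bibitem{arnold} L. Arnold, M. M. Doyle and N. Sri Namachchivaya, Dynamics and Stability of Systems {\bf 12}, 187 (1997).

\end{thebibliography}

\end{document}
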